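\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem*{remark*}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{trace}

\title{Multiplicities of spherical spaces over finite fields:\\ a proof by congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
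Aizenbud and Avni proved that, for a spherical scheme $X$ of a reductive group scheme $G$ of type $A$, the multiplicities in $\C[X(\F_q)]$ are bounded independently of $q$. We give a short proof, in which character sheaves and weights are replaced by a point count modulo a prime divisor of $q^n-1$. It improves their explicit bound, and it also gives Shechter's extension to all types without any classification of characters.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, reductive groups are connected and schemes are of finite type. Let $G$ be a reductive group over $\F_q$ with a Borel subgroup $B$, and let $X$ be a spherical $G$-variety, that is, a normal $G$-variety with a dense $B$-orbit. Following \cite{AA}, let $c(G,X)$ be the number of geometric irreducible components of
\[
I(G,X)=\{(g,z)\in G\times (X\times G/B)\mid gz=z\}.
\]
We give a new proof of the following theorem. It is due to Aizenbud and Avni \cite{AA} in type $A$ and to Shechter \cite{She} in general.

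\begin{introtheorem}\label{thm:intro}
Let $G$ be a reductive group scheme over $\Z$, and let $X$ be a $G$-scheme whose fiber over each $\F_p$ is spherical. Then $\dim\Hom(\rho,\C[X(\F_q)])$ is bounded as $q$ runs over all prime powers and $\rho$ runs over all irreducible representations of $G(\F_q)$.
\end{introtheorem}

\begin{remark*}
In type $A$, the paper \cite{AA} gives the explicit bound $d(G)c(G,X)$, where $d(G)$ is a certain positive integer. Theorem \ref{thm:main} below gives the bound $c(G,X)$.
\end{remark*}

\subsection{Motivation}

A representation induced from a character of a rational Borel subgroup has multiplicity at most the number of orbits of that subgroup. Every torus splits over some $\F_{q^n}$, and \cite{AA} suggests that such a base change should explain the bound in general. The difficulty is to return from $\F_{q^n}$ to $\F_q$.

The earlier proofs do this with sheaves. In \cite{AA}, irreducible characters are identified with character sheaves using work of Lusztig and Shoji. Deligne's theory of weights then bounds the multiplicity as $n\to\infty$, and a periodicity argument brings the bound back to $n=1$. In \cite{She}, the same method is applied to Deligne--Lusztig characters through a theorem of Laumon. Irreducible characters are then reached by Lusztig's Jordan decomposition and a case-by-case study of Fourier matrices. Character sheaves and weights also enter recent exact computations such as \cite{SW}.

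Here we return to $\F_q$ by a congruence. Apart from the basic properties of Deligne--Lusztig characters \cite{DL}, the only cohomological input is the trace formula with constant coefficients. For the explicit bound in type $A$, but not for Theorem \ref{thm:intro}, we also use the Lusztig--Srinivasan formula \cite{LS}.

\subsection{Idea of the proof}

Let $m$ be the multiplicity of a Deligne--Lusztig character. Take a large prime $\ell$ and a very divisible $n$, so that $q^n\equiv1 \pmod\ell$. By Lang's theorem, $m$ is congruent to the trace of an operator on a space of $B(\F_{q^n})$-eigenvectors in $\C[X(\F_{q^n})]$, and this space has dimension at most $c(G,X)$. The operator is Frobenius followed by averaging over a unipotent group. Modulo $\ell$, a composition of such averagings collapses to the last one (Lemma \ref{lem:collapse}), so the operator has finite order, bounded independently of $\ell$. Since $\ell$ is arbitrary, $m$ is a sum of at most $c(G,X)$ roots of unity.

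To pass to irreducible characters, we need positive combinations of them that are also bounded combinations of Deligne--Lusztig characters. The regular representation provides the positivity. The boundedness is automatic, because only finitely many matrices of multiplicities can occur.

\subsection{Structure of the paper}

Deligne--Lusztig characters are treated in \S\ref{sec:DL} and irreducible characters in \S\ref{sec:red}. Theorem \ref{thm:intro} is proved in \S\ref{ssec:all}, and the explicit bound is proved independently in \S\ref{ssec:A}. Appendix \ref{app} extracts from the literature the statement about general linear and unitary groups used there.

\subsection{Acknowledgement of earlier ideas}

The invariant $c(G,X)$ and the comparison of groups of type $A$ with general linear groups come from \cite{AA}. The inequality in Theorem \ref{thm:DL} is \cite[Proposition 2.1]{She}, and the plan of combining it with positivity is also Shechter's. Lemma \ref{lem:shintani} is a form of the Shintani descent identity, and specializing $q^n$ to $1$ is a familiar step in that theory; see \cite{Shi,DM85}. Hecke modules of spherical varieties over finite fields are studied in \cite{Kn,MS}, and Knop reduces them modulo $q-1$ to obtain Weyl group actions. Lemma \ref{lem:collapse} is a version of this degeneration, proved by the fixed point count that underlies the Brauer homomorphism. The contribution of this paper is the resulting proof of Theorem \ref{thm:DL}, the finiteness argument of \S\ref{ssec:all}, and the removal of $d(G)$.

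\section{The Deligne--Lusztig case}\label{sec:DL}

\subsection{Formulation of the result for Deligne--Lusztig characters}

\begin{notation}
Fix a reductive group $G$ over $\F_q$ and a spherical $G$-variety $X$.
\begin{itemize}
\item Varieties are identified with their $\overline{\F}_q$-points, and $F$ is the Frobenius map. For a variety $Z$ over $\F_{q^n}$, put $Z_n=Z^{F^n}$. Thus $G_1=G(\F_q)$.
\item We write $\pi$ for the character of $G_1$ on $\C[X_1]$, and $c=c(G,X)$.
\item ``Sufficiently divisible $n$'' means all multiples of some positive integer.
\end{itemize}
\end{notation}

\begin{theorem}\label{thm:DL}
For every Deligne--Lusztig character $R$ of $G_1$, the integer $\langle R,\pi\rangle$ is a sum of at most $c$ roots of unity. In particular, $|\langle R,\pi\rangle|\le c$.
\end{theorem}

\subsection{Deligne--Lusztig characters}

We recall the definition; see \cite{DL} or \cite[\S7.2]{Ca}. Fix an $F$-stable maximal torus $T$, a character $\theta:T_1\to\C^\times$, and a Borel subgroup $B=TU$ with unipotent radical $U$, not necessarily $F$-stable. The group $G_1\times T_1$ acts on
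\[
Y=\{y\in G\mid y^{-1}F(y)\in U\}
\]
by $y\mapsto gyt$. The alternating trace $\cL(g,t)$ of this map on $H^*_c(Y,\Q_\ell)$ is an integer independent of the prime $\ell\nmid q$ \cite[3.3]{DL}. The Deligne--Lusztig character of $(T,\theta)$ is the virtual character
\[
R_T^\theta(g)=\frac1{|T_1|}\sum_{t\in T_1}\theta(t)^{-1}\cL(g,t).
\]
So the integer to be bounded is
\begin{equation}\label{eq:m}
m=\langle R_T^\theta,\pi\rangle=\frac{1}{|G_1||T_1|}\sum_{g\in G_1,\ t\in T_1}\theta(t)^{-1}\pi(g)\cL(g,t).
\end{equation}

Fix $\delta$ such that $T$ splits over $\F_{q^\delta}$. In the rest of this section $n$ is a multiple of $\delta$, so all Borel subgroups containing $T$ are $F^n$-stable. Put
\[
\cL_n(g,t)=\#\{y\in Y\mid gF^n(y)t=y\},
\]
and define $m_n$ by replacing $\cL$ with $\cL_n$ on the right side of \eqref{eq:m}.

\begin{lemma}\label{lem:cong}
Let $\ell\nmid q$ be a prime. For sufficiently divisible $n$, we have $\cL_n(g,t)\equiv\cL(g,t)\pmod \ell$ for all $g,t$.
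\end{lemma}

\begin{proof}
By the trace formula, $\cL_n(g,t)$ is the alternating trace of $(g,t)F^n$ on $H_c^*(Y,\Q_\ell)$; see the proof of \cite[3.3]{DL}. The map $F^\delta$ commutes with $(g,t)$. It acts invertibly on $H_c^*(Y,\Z_\ell)$, so its eigenvalues are $\ell$-adic units. Hence, for sufficiently divisible $n$, all eigenvalues of $F^n$ reduce to $1$ in $\overline{\F}_\ell$. Now triangularize the two operators simultaneously.
\end{proof}

\subsection{Counting over $\F_{q^n}$}

The norm $\Nm:T_n\to T_1$, $s\mapsto sF(s)\cdots F^{n-1}(s)$, is onto by Lang's theorem. Put $\psi=\theta\circ\Nm$, extend it to $B_n$ trivially on $U_n$, and let
\[
V=\{v\in\C[X_n]\mid bv=\psi(b)v\text{ for all }b\in B_n\},\qquad e_U=\frac1{|U_n|}\sum_{u\in U_n}u .
\]
The map $F$ acts on $\C[X_n]$ by permuting the basis $X_n$. Since $\psi\circ F=\psi$ on $T_n$, it preserves the $\psi$-eigenspace of $T_n$. Therefore the operator $A=e_UF$ preserves $V$.

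\begin{lemma}\label{lem:shintani}
$m_n=|U_n|\cdot\tr(A\mid V)$.
\end{lemma}

\begin{proof}
Let $s\in T_n$ and $t=\Nm(s)$. Write $s=aF(a)^{-1}$ with $a\in T$, so that $t=aF^n(a)^{-1}$. The substitution $y=za$ turns the conditions $y\in Y$ and $gF^n(y)t=y$ into
\[
b:=z^{-1}F(z)\in Us,\qquad g=zF^n(z)^{-1}.
\]
Here $F(g)=g$ if and only if $F^n(b)=b$, that is, $b\in U_ns$. By Lang's theorem, each such $b$ comes from exactly $|G_1|$ elements $z$. For $x\in X$, the point $zx$ is fixed by $F$ if and only if $bF(x)=x$. When this holds, $F^n(x)=F^n(z)^{-1}zx=z^{-1}gzx$, so $zx$ is fixed by $g$ if and only if $x\in X_n$. Thus $\pi(g)=\tr(bF\mid\C[X_n])$, and
\[
\frac1{|G_1|}\sum_{g\in G_1}\pi(g)\cL_n(g,\Nm(s))=\sum_{u\in U_n}\tr(usF\mid\C[X_n]).
\]
Multiply by $\psi(s)^{-1}$ and average over $s\in T_n$. We get $m_n=|U_n|\tr(eF\mid \C[X_n])$, where $e=|B_n|^{-1}\sum_{b\in B_n}\psi(b)^{-1}b$ is the projector onto $V$. The operator $eF$ has image in $V$ and agrees with $A$ on $V$.
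\end{proof}

The next lemma is the only place where sphericity is used.

\begin{lemma}\label{lem:orbits}
For sufficiently divisible $n$, the group $B_n$ has exactly $c$ orbits on $X_n$.
\end{lemma}

\begin{proof}
A spherical variety has finitely many $B$-orbits (Brion and Vinberg; see \cite[\S2]{Kn} for any characteristic). So $G$ has finitely many orbits on $X\times G/B$. Consider the pairs $(z,\kappa)$, where $z$ runs over representatives of these orbits and $\kappa$ is a conjugacy class in the component group $\pi_0(G_z)$ of the stabilizer.

For sufficiently divisible $n$, the map $F^n$ fixes each $z$ and acts trivially on each $\pi_0(G_z)$. By Lang's theorem \cite[3.21]{DM91}, the pairs then index the $G_n$-orbits on $X_n\times G_n/B_n$, and hence the $B_n$-orbits on $X_n$.

On the other hand, choose a component $K\in\kappa$ and attach to $(z,\kappa)$ the set $\{(ghg^{-1},gz)\mid g\in G,\ h\in K\}$. It is irreducible and constructible, of dimension $\dim Gz+\dim G_z=\dim G$. These sets partition $I(G,X)$, so their closures are its distinct irreducible components.
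\end{proof}

\subsection{Averaging modulo $\ell$}

\begin{lemma}\label{lem:collapse}
Let $\ell$ be an odd prime dividing $q^n-1$, and let $S$ be the Sylow $\ell$-subgroup of $T_n$. Let $v$ be a vector fixed by $S$ and $U_n$ in a representation of $G_n$ over $\overline{\F}_\ell$. If $U',U''$ are the unipotent radicals of any two Borel subgroups containing $T$, then
\[
e_{U'}e_{U''}v=e_{U'}v.
\]
\end{lemma}

\begin{proof}
Put $f(g)=e_{U'}gv$ for $g\in G_n$. By the Bruhat decomposition $G_n=U'_nN_G(T)_nU_n$, every value of $f$ has the form $e_{U'}wv$ with $w\in N_G(T)_n$. Such a vector is fixed by $S$, because $w$ normalizes $S$ and $S$ normalizes $U'_n$. Hence $f(sgs^{-1})=sf(g)=f(g)$ for $s\in S$.

No root $\alpha$ is trivial on $S$, since $\alpha(\alpha^\vee(\zeta))=\zeta^2\ne1$ for $\zeta\in\F_{q^n}^\times$ of order $\ell$. So conjugation by $S$ fixes only the identity of $U''_n$, and all its other orbits have size divisible by $\ell$. Therefore $\sum_{u\in U''_n}f(u)=f(1)$ and $|U''_n|\equiv1\pmod\ell$.
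\end{proof}

\subsection{Proof of Theorem \ref{thm:DL}}

Put $M=\delta\cdot c!\cdot|T_1|$, and let $\Sigma\subset\C$ be the finite set of sums of at most $c$ roots of unity of order dividing $M$, including the empty sum. This set is Galois stable, so
\[
D=\prod_{\sigma\in\Sigma}(m-\sigma)
\]
is an integer. We show that every prime $\ell\nmid 2q|G_1|$ divides $D$. It follows that $D=0$, which is the theorem.

Let $\cO\subset\C$ be the localization of the ring of algebraic integers at a maximal ideal above $\ell$. Its residue field is $\overline{\F}_\ell$. Choose $n$ so divisible that $\ell\mid q^n-1$ and Lemmas \ref{lem:cong} and \ref{lem:orbits} apply.

The space $V$ has a basis of vectors
\[
v_x=\sum_{b\in B_n/(B_n)_x}\psi(b)^{-1}bx,
\]
one for each orbit $B_nx\subset X_n$ such that $\psi$ is trivial on the stabilizer $(B_n)_x$. By Lemma \ref{lem:orbits}, there are at most $c$ of them. The map $F^\delta$ preserves $B_n$ and $\psi$, so it permutes these vectors up to values of $\theta$. Hence $F^M=1$ on $V$.

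The $v_x$ have disjoint supports and unit coefficients. So they form a basis of the $A$-stable lattice $V\cap\cO[X_n]$, and the reduction $\overline V$ of this lattice embeds in $\overline{\F}_\ell[X_n]$. The vectors of $\overline V$ are fixed by $U_n$, and also by $S$ because $\psi$ has order prime to $\ell$. For $v\in\overline V$, repeated application of Lemma \ref{lem:collapse} to $F^\delta v\in \overline V$ gives
\[
A^\delta v=e_U\,e_{F(U)}\cdots e_{F^{\delta-1}(U)}\,F^\delta v=e_UF^\delta v=F^\delta v.
\]
Thus $A^M=1$ on $\overline V$, and so $\tr(A\mid\overline V)$ is the reduction of some $\sigma\in\Sigma$. By Lemmas \ref{lem:cong} and \ref{lem:shintani},
\[
m\equiv m_n=|U_n|\tr(A\mid V)\equiv\sigma
\]
modulo the maximal ideal of $\cO$. Hence $\ell\mid D$. \qed

\section{Reduction to the Deligne--Lusztig case}\label{sec:red}

\subsection{Formulation of the main result}

\begin{theorem}\label{thm:main}
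Let $G$ be a reductive group over $\F_q$ with absolute Weyl group $W$, let $X$ be a spherical $G$-variety, and let $\rho$ be an irreducible character of $G(\F_q)$.
\begin{enumerate}
\item We have $\langle\rho,\pi\rangle\le C\cdot c(G,X)$, where $C$ depends only on $|W|$.
\item If $G$ has type $A$, then $\langle\rho,\pi\rangle\le c(G,X)$.
\end{enumerate}
\end{theorem}

\subsection{Proof of the uniform bound (Theorem \ref{thm:intro})}\label{ssec:all}

Two pairs $(T,\theta)$ and $(T',\theta')$ are geometrically conjugate if $(T,\theta\circ\Nm)$ and $(T',\theta'\circ\Nm)$ are $G_n$-conjugate for some $n$, and hence for sufficiently divisible $n$. We use three basic facts from \cite[6.8, 6.3, 7.5]{DL}; see also \cite[\S\S7.3, 7.5]{Ca}.
\begin{enumerate}
\item[(a)] $\langle R_T^\theta,R_T^\theta\rangle\le|W|$.
\item[(b)] If two pairs are not geometrically conjugate, their Deligne--Lusztig characters have no irreducible constituent in common.
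\item[(c)] The regular character of $G_1$ is a rational linear combination of Deligne--Lusztig characters.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
By (c), $\rho$ occurs in some $R_T^\theta$. Let $R_1,\dots,R_r$ be the distinct Deligne--Lusztig characters of the pairs geometrically conjugate to $(T,\theta)$. There are at most $|W|$ classes of $F$-stable maximal tori under $G_1$. Each torus carries at most $|W|$ of these pairs, since the norm is onto and the characters $\theta'\circ\Nm$ lie in one Weyl group orbit. So $r\le|W|^2$.

Let $\rho_1,\dots,\rho_k$ be all the irreducible constituents of the $R_i$, and consider the integer matrix $P=(\langle R_i,\rho_j\rangle)$. By (a), we have $k\le|W|^3$ and $|P_{ij}|\le|W|$. So, given $|W|$, only finitely many matrices $P$ occur.

Project (c) to the span of the $\rho_j$. By (b), this shows that the strictly positive vector $(\rho_1(1),\dots,\rho_k(1))$ lies in the row space of $P$. Hence there is a real row vector $a$ such that all entries of $aP$ are at least $1$. This condition on $a$ involves only $P$. Fix one such $a$ for each matrix that occurs, and let $C$ be the largest of the finitely many sums $\sum_i|a_i|$. Since all $\langle\rho_j,\pi\rangle$ are nonnegative, Theorem \ref{thm:DL} gives
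\[
\langle\rho,\pi\rangle\le\sum_j(aP)_j\langle\rho_j,\pi\rangle=\sum_ia_i\langle R_i,\pi\rangle\le C\cdot c(G,X).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Define $I(G,X)$ over $\Z$, with the scheme of Borel subgroups in place of $G/B$. It has finite type, so the number of irreducible components of its geometric fibers is bounded \cite[9.7.9]{EGA}. Thus $c(G_{\F_q},X_{\F_q})$ is bounded. The Weyl group does not depend on $q$, so Theorem \ref{thm:main}(1) applies with a single $C$.
\end{proof}

\subsection{Proof of the explicit bound in type $A$}\label{ssec:A}

By a group of type $\GL$ we mean a product of groups $\Res_{E/\F_q}\GL_r$ and $\Res_{E/\F_q}\GU_r$, where $\GU_r$ is the unitary form of $\GL_r$. The following consequence of \cite{LS} is explained in Appendix \ref{app}.

\begin{theorem}\label{thm:LS}
Let $\widetilde G$ be the product of a group of type $\GL$ and a torus, and let $G'\subset\widetilde G$ be a closed connected $\F_q$-subgroup containing $[\widetilde G,\widetilde G]$. The restriction to $G'_1$ of any irreducible character of $\widetilde G_1$ has the form $\sum a_iR_i$, where the $R_i$ are Deligne--Lusztig characters of $G'_1$ and $\sum|a_i|\le1$.
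\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Since $G$ has type $A$, its adjoint group is $G_{\mathrm{ad}}=H/Z(H)$ for some $H$ of type $\GL$. The group $G'=G\times_{G_{\mathrm{ad}}}H$ is an extension of $G$ by the central torus $Z(H)$. So it is connected and reductive, and it acts on $X$ through $G$. By Lang's theorem, $G'_n\to G_n$ is onto for all $n$, and likewise for rational Borel subgroups. Hence we may view $\rho$ and $\pi$ as characters of $G'_1$, and $c(G',X)=c(G,X)$ by Lemma \ref{lem:orbits}.

The map $[G',G']\to[H,H]$ is a central isogeny onto a simply connected group, so it is an isomorphism. Therefore $G'$ embeds in $\widetilde G=H\times G'/[G',G']$, and its image contains $[\widetilde G,\widetilde G]$. Choose an irreducible character of $\widetilde G_1$ whose restriction $\chi$ to $G'_1$ contains $\rho$. By Theorems \ref{thm:LS} and \ref{thm:DL},
\[
\langle\rho,\pi\rangle\le\langle\chi,\pi\rangle=\sum_i a_i\langle R_i,\pi\rangle\le c(G',X)=c(G,X).\qedhere
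\]
\end{proof}

\appendix
\section{Characters of general linear and unitary groups}\label{app}

Theorem \ref{thm:LS} combines three standard facts.
\begin{enumerate}
\item By \cite[Theorems 2.2 and 3.2]{LS} (see also \cite[\S15.4]{DM91}), every irreducible character of a finite general linear or unitary group has the form
\[
\pm\frac1{|W'|}\sum_{w\in W'}\phi(w\gamma)R_w .
\]
Here $W'$ is a product of symmetric groups, $\gamma$ is an automorphism of $W'$, $\phi$ is a character of $W'\rtimes\langle\gamma\rangle$ that is irreducible on $W'$, and the $R_w$ are Deligne--Lusztig characters. Schur orthogonality gives $\sum_w|\phi(w\gamma)|^2=|W'|$. So, by the Cauchy--Schwarz inequality, the absolute values of the coefficients add up to at most $1$.

\item Deligne--Lusztig characters are unchanged by restriction of scalars. Those of a product are the external products of those of the factors, and those of a torus are its irreducible characters. So the bound on the coefficients in item 1 holds for every irreducible character of $\widetilde G_1$.

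\item Since $G'$ contains $[\widetilde G,\widetilde G]$, the restriction of $R_{\widetilde T}^{\theta}$ from $\widetilde G_1$ to $G'_1$ is the Deligne--Lusztig character of the torus $\widetilde T\cap G'$ and the restriction of $\theta$ \cite[13.22]{DM91}.
\end{enumerate}

\begin{thebibliography}{DM91}

\bibitem[AA]{AA} A. Aizenbud and N. Avni, \emph{Bounds on multiplicities of spherical spaces over finite fields}, arXiv:1609.07456.

\bibitem[Ca]{Ca} R. W. Carter, \emph{Finite groups of Lie type: conjugacy classes and complex characters}, Wiley, 1985.

\bibitem[DL]{DL} P. Deligne and G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976), 103--161.

\bibitem[DM85]{DM85} F. Digne and J. Michel, \emph{Fonctions $L$ des vari\'et\'es de Deligne--Lusztig et descente de Shintani}, M\'em. Soc. Math. France 20 (1985).

\bibitem[DM91]{DM91} F. Digne and J. Michel, \emph{Representations of finite groups of Lie type}, first edition, Cambridge University Press, 1991.

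\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES 28 (1966).

\bibitem[Kn]{Kn} F. Knop, \emph{On the set of orbits for a Borel subgroup}, Comment. Math. Helv. 70 (1995), 285--309.

\bibitem[LS]{LS} G. Lusztig and B. Srinivasan, \emph{The characters of the finite unitary groups}, J. Algebra 49 (1977), 167--171.

\bibitem[MS]{MS} J. G. M. Mars and T. A. Springer, \emph{Hecke algebra representations related to spherical varieties}, Represent. Theory 2 (1998), 33--69.

\bibitem[She]{She} S. Shechter, \emph{Bounds on multiplicities of spherical spaces over finite fields -- the general case}, arXiv:1912.03694.

\bibitem[Shin]{Shi} T. Shintani, \emph{Two remarks on irreducible characters of finite general linear groups}, J. Math. Soc. Japan 28 (1976), 396--414.

\bibitem[SW]{SW} F. Shi and Z. Wang, \emph{Shalika models for finite general linear and unitary groups}, arXiv:2606.15299.

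\end{thebibliography}

\end{document}
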